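# On the effective potential of the NJL model in all loop orders

Claude

*Autonomous unpublished manuscript*

The loop expansion of the effective potential is studied in the Nambu–Jona-Lasinio model with $N$ fermion species and a smooth cut-off. The 4-loop term is calculated. A necessary and sufficient condition is found for a diagram to vanish for all choices of cut-offs on its lines. For a generic cut-off the 2-loop term is shown to be the only vanishing order. For large $N$ the series is proved to converge at every complex coupling smaller in modulus than the one given by the gap equation. This disc cannot be enlarged uniformly in $N$.

## 1 Introduction

Chiral symmetry breaking in the Nambu–Jona-Lasinio (NJL) model [1, 2] is usually deduced from the 1-loop potential of the auxiliary field, so one would like to control the remaining loops. Faizullaev and Musakhanov [3] found that the 2-loop term is zero. Garnov [4] calculated the 3-loop term and exhibited a family of vanishing diagrams in higher orders. Three-loop results also exist for the Gross–Neveu model [5]. The ring diagrams, which give the first $1/N$ correction, have long been summed formally (see for example [6]).

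Fermionic perturbation theory with a cut-off converges at small coupling [7, 8]. The closest result to ours is that of Abdesselam and Rivasseau [9], who proved analyticity of the Gross–Neveu pressure in a disc independent of $N$. Their radius comes from Gram's inequality and the counting of trees, and they do not relate it to a physical threshold. Kopper, Magnen and Rivasseau [10] constructed the two-dimensional model with discrete chiral symmetry at large $N$ and real coupling, which does not decide where the power series converges.

Our main result, Theorem 3, is that for large $N$ the loop series converges all the way up to the coupling fixed by the gap equation. We also extend both results of [4]. The potential is carried one loop further, for every $N$, and the sufficient condition for vanishing is replaced by an exact criterion.

Section 2 fixes the model. The 4-loop term is found in Section 3. Section 4 deals with vanishing diagrams and orders, and Section 5 with convergence.

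## 2 Method of calculation

We work in Euclidean dimension $d=2$ or $4$, with Hermitian $\gamma$-matrices of size $r=2^{d/2}$ and $\gamma_5^2=1$. The Lagrangian is

$$\mathcal L=\sum_{a=1}^N\bar\psi_a(\not{\partial}+g\hat\phi)\psi_a+\tfrac12\phi^2,\qquad \hat\phi=\phi^i\Gamma^i,\quad \Gamma^1=1,\quad\Gamma^2=i\gamma_5 .\tag{1}$$

Put $\lambda=Ng^2$. The model of [4] has $N=1$. We write $\phi=(m/g,0)+\xi$ with $m>0$. The fermion propagator is either of

$$S(p)=\frac{f(p)}{i\not{p}+m},\qquad S(p)=\frac{f(p)}{i\not{p}+mf(p)},\tag{2a,b}$$

where the cut-off $f\ne0$ is a real radial Schwartz function. Form (2a) cuts off each line of a diagram. Form (2b), in which we require $f(0)=1$, arises when the free massless propagator is cut off. In both cases

$$S(x)=b(x)+\not{a}(x),\qquad S(-x)=\gamma_5S(x)\gamma_5,\tag{3}$$

where $b$ and the vector $a\parallel x$ are real Schwartz functions.

Let $\mathbb E$ be the average over white noise, $\mathbb E\,\xi^i(x)\xi^j(y)=\delta^{ij}\delta(x-y)$. Beyond one loop the potential $V=\sum V_L$ is obtained from

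$$\mathbb E\exp\Big[N\sum_{k\ge2}\frac{(-1)^{k-1}}k\,g^k\,{\rm Tr}(S\hat\xi)^k\Big].\tag{4}$$

Namely, $V_{n+1}=-v_n(N)\lambda^n$, where $v_n(N)\lambda^n$ is the sum, per unit volume, of the connected diagrams with $n$ boson lines that stay connected when any one boson line is cut (1PI).

A diagram with $c$ fermion loops contributes to $v_n$ with the factor $N^{c-n}$. Here $c\le n$, with equality only for the ring of bubbles. Hence $v_n$ is a polynomial in $1/N$ of degree less than $n$. The bubble $\Pi^{ij}(x)=-{\rm tr}\,\Gamma^iS(x)\Gamma^jS(-x)$ is diagonal, and

$$\Pi_\sigma=r(a^2-b^2),\qquad \Pi_\pi=r(a^2+b^2)={\rm tr}\,SS^\dagger,\qquad v_n(\infty)=\frac1{2n}\int\!\frac{d^dq}{(2\pi)^d}\big(\tilde\Pi_\sigma^n+\tilde\Pi_\pi^n\big),\tag{5}$$

where the tilde denotes the Fourier transform. Define

$$1/\lambda_c(m)=\int d^dx\;{\rm tr}\,S(x)S(x)^\dagger=\tilde\Pi_\pi(0).\tag{6}$$

For (2b) the tree and 1-loop terms are

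$$V_0+V_1=\frac{Nm^2}{2\lambda}-\frac{Nr}2\int\!\frac{d^dp}{(2\pi)^d}\ln\Big(1+\frac{f^2m^2}{p^2}\Big),$$

and their derivative in $m$ is $Nm(1/\lambda-1/\lambda_c)$. Thus $\lambda=\lambda_c(m)$ is the gap equation, and $0<\lambda<\lambda_c(m)$ means that $m$ lies beyond the 1-loop minimum.

With $P_\pm=(1\pm\gamma_5)/2$, the traces are evaluated by means of

$$\Gamma^k\otimes\Gamma^k=2(P_+\otimes P_-+P_-\otimes P_+),\qquad \Gamma^kM\Gamma^k=M-\gamma_5M\gamma_5,\tag{7}$$

$$\Gamma^kS(x)\Gamma^jS(-x)\Gamma^k=4i\,\delta^{j2}\,b\not{a}\gamma_5 .\tag{8}$$

## 3 4-loop effective potential

We write a fermion loop as the cyclic word of the boson lines that it meets. A word with two equal neighbouring letters gives zero, because $\Gamma^kS(0)\Gamma^k=0$. In particular $V_2=0$.

For $n=2$ there remain $(ij)(ij)$ and $(ijij)$. Their weights in (4) are $N^2/4$ and $-N/4$. By (5) and (8) their traces are $2r^2(a^4+b^4)$ and $8ra^2b^2$. With $\nu=Nr$,

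$$V_3=-g^4\int d^dx\,\Big[\frac{\nu^2}2(a^4+b^4)-2\nu\,a^2b^2\Big].\tag{9}$$

For $n=3$ the three points form a triangle with sides $y_1+y_2+y_3=0$, and each side carries two propagators. Put $a_k=a(y_k)$, $b_k=b(y_k)$ and $c_{kl}=a_k\cdot a_l$. Up to permutations of the sides, which preserve the integral, the contributions are as follows.

| diagram | weight | trace |
|---|---|---|
| $(ij)(jk)(ki)$ | $-N^3/6$ | $-2r^3a_1^2(a_2^2a_3^2+3b_2^2b_3^2)$ |
| $(ij)(jkik)$ | $N^2/2$ | $8r^2(a_1^2+b_1^2)b_2b_3c_{23}$ |
| $(ijk)(ijk)+(ijk)(kji)$ | $N^2/6$ | $8r^2b_1^2(b_2^2b_3^2+3c_{23}^2)$ |
| $(ijkijk)$ | $-N/6$ | $8ra_1^2(a_2^2a_3^2+3b_2^2b_3^2)$ |
| $(kijkji)$ | $-N/2$ | $-16rb_2b_3[(b_1^2-a_1^2)c_{23}+2c_{12}c_{13}]$ |

The first row follows from (5), and the second and fifth from (8). For the other two we use (7): a line between equal projectors gives $b$, and a line between opposite projectors gives $\not{a}$. In the third row the antisymmetric part of ${\rm tr}\,P_\pm\not{a}_2\not{a}_3$, present for $d=2$, drops out of the sum over orientations and chiralities. In the fourth row ${\rm tr}(\not{a}_1\not{a}_2\not{a}_3)^2=ra_1^2a_2^2a_3^2$, since the three vectors are coplanar. Adding the rows gives

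$$\begin{aligned}V_4=-g^6\!\int\! d^dy_1d^dy_2\,\Big\{&\frac{\nu^3-4\nu}3\,a_1^2(a_2^2a_3^2+3b_2^2b_3^2)+\frac{4\nu^2}3\,b_1^2(b_2^2b_3^2+3c_{23}^2)\\&+4\nu\,b_2b_3\big[\big((\nu+2)b_1^2+(\nu-2)a_1^2\big)c_{23}+4c_{12}c_{13}\big]\Big\}.\end{aligned}\tag{10}$$

For $d=2$ and $N=1$ both integrands become squares:

$$V_3=-2g^4\int(\det S)^2,\qquad V_4=-\tfrac43g^6\int\big[{\rm tr}\,S(y_1)S(y_2)S(y_3)\big]^2 .$$

In this case the vertex is the single monomial $2g^2\bar\psi_+\psi_+\bar\psi_-\psi_-$, so the first formula also follows directly from Wick's theorem. The mixed term in Eq. (42) of [4] has a different coefficient and does not pass this check. Equation (9) corrects it.

## 4 Vanishing contributions

Shrinking each boson line of a diagram to a point gives a graph $G$ with $n$ vertices and $2n$ edges. Two edges enter and two leave each vertex. Call a vertex *separating* if $G$ is the union of two subgraphs, each having an edge, that share only this vertex. A vertex with a self-loop is separating.

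**Theorem 1.** *Give every fermion line $e$ of a 1PI diagram the propagator (2a) with its own cut-off $f_e$. The diagram vanishes for all choices of the $f_e$ if and only if $G$ has a separating vertex.*

The vanishing diagrams of [4] all contain a self-loop. The 6-loop diagram $(i\,jkjk\,i\,lhlh)$ has a separating vertex but no self-loop, so that family is not the most general one.

*Proof.* Put a separating vertex at the origin. Each of the two subgraphs is attached to it by one incoming and one outgoing edge. These edges meet different ends of the boson line, since otherwise the diagram would be reducible. So the diagram contains $\Gamma^kM\Gamma^k$, where $M$ is one subgraph integrated over its other vertices. Change $x\to-x$ in these integrals. By (3), $M=\gamma_5M\gamma_5$, and (7) gives zero.

Now suppose that there is no separating vertex. Consider the numerator $\sum\prod{\rm tr}\prod\Gamma^i(m-i\not{p}_e)$ at collinear momenta $p_e=k_eu$. Here $|u|=1$, and $k$ is a conserved scalar flow measured along the fermion arrows. By (7) the numerator equals

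$$Q(k)=2^n(r/2)^c\sum_{\rm chiralities}\ \prod_e z_e,$$

where $z_e=m$ between equal projectors and $z_e=-ik_e$ between opposite ones. The complex flow $k_e=im$ is conserved and makes every term positive. Hence the polynomial $Q$ does not vanish on any open set of real flows.

We use the $st$-numbering theorem [11]: for an edge $e_0$ of a graph without separating vertices, the vertices can be numbered $1,\dots,n$ so that $e_0$ joins $1$ and $n$, and every other vertex has both a lower and a higher neighbour. Direct $e_0$ from $n$ to $1$, and all other edges upwards. Every edge now lies on a directed cycle. The flows that are strictly positive in these directions therefore form a non-empty open set. Choose one with $Q(k)\ne0$.

Let conserved vector momenta satisfy $|p_e|=|k_e|$. Across the cut between $\{1,\dots,t\}$ and $\{t+1,\dots,n\}$, the momentum of $e_0$ balances those of the other edges, and its length is the sum of their lengths. Equality in the triangle inequality, for every $t$, forces $p_e=k_eu$ with a single unit vector $u$.

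Take $f_e\ge0$ supported in a thin shell around $|p|=|k_e|$ and positive on that sphere. By compactness, the numerator tends to $Q(k)$ uniformly on the support of the integrand as the shells shrink. The diagram is then $Q(k)+o(1)$ times a non-zero number. ∎

The cut-offs must be allowed to differ. With a common cut-off in $d=4$, the diagram $(kik\,ljl\,qhq)(ijh)$ vanishes although it has no separating vertex: by (8) its triangle carries three $\gamma_5$. Such cancellations, and those between different diagrams, do not remove a whole order.

**Theorem 2.** *Fix $N\ge1$ and $m>0$, and use (2a) with one cut-off on all lines. For a dense $G_\delta$ set of cut-offs, $V_L\ne0$ for every $L\ge3$.*

*Proof.* $V_{n+1}$ is a continuous polynomial in $f$. By Baire's theorem it suffices to show that it is not identically zero for $n\ge2$. Suppose that it is, and write $S=(m-i\not{p})h(p)$. Dilations of $h$ separate the terms by their degree in the momenta, so the coefficient of $m^{2n}$ vanishes by itself:

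$$\sum_GC_G\int\prod_eh(p_e)=0 .$$

The sum runs over undirected graphs, and the $C_G$ are numbers. Put $h=\sum_{k=1}^{2n}y_ke^{-\alpha_kp^2}$ and take the coefficient of $y_1\cdots y_{2n}$. Gaussian integration gives

$$\sum_GC_G\sum_{\text{numberings of edges}}U_G(\alpha)^{-d/2}=0,\qquad U_G=\sum_{\text{spanning trees }T}\ \prod_{e\notin T}\alpha_e .\tag{11}$$

Let $G_0$ be the $n$-gon with every side doubled. The polynomial $U_{G_0}$ is irreducible, by a standard argument (cf. [12]). Its factors would be homogeneous and would depend on disjoint sets of edges, so all spanning trees would have equally many edges in the first set. But any two edges lie on a common cycle, and so can be exchanged in some spanning tree.

All $U_G$ have degree $n+1$. A pole of (11) along $U_{G_0}=0$ can therefore come only from graphs with the same spanning trees, and hence the same cycles, as $G_0$. These graphs are again doubled $n$-gons. It follows that $C_{G_0}=0$.

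On the other hand, in the term $m^{2n}$ each fermion loop has a fixed chirality, and opposite chiralities meet at each vertex. On $G_0$ there are two possibilities. Either every side carries both chiralities, and there are two loops. Or the sides alternate between $++$ and $--$, and there are $n$ loops with $n$ even. The number of loops is always even, so all contributions to $C_{G_0}$ have the same sign. The first possibility occurs for every $n\ge2$, so $C_{G_0}\ne0$, a contradiction. ∎

## 5 Convergence of the loop expansion

**Theorem 3.** *Fix either propagator (2). For every $0<\rho<\lambda_c$ there are $C$ and $N_0$ such that*

$$|v_n(N)-v_n(\infty)|\le\frac{C}{N\rho^{\,n}}\qquad\text{for all } n\ge1,\ N\ge N_0 .\tag{12}$$

*Hence for $N\ge N_0$ the loop series converges absolutely for complex $|\lambda|<\rho$, and uniformly on smaller discs*

$$V=V_0+V_1+\frac12\int\!\frac{d^dq}{(2\pi)^d}\Big[\ln(1-\lambda\tilde\Pi_\sigma)+\ln(1-\lambda\tilde\Pi_\pi)\Big]+O(1/N).$$

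*If $|\lambda|>\lambda_c$, then $\sup_n|v_n(N)\lambda^n|$ grows faster than every power of $N$.*

The proof uses regularized determinants, as in [13], and a cluster expansion [14] around the Gaussian measure with the bubbles summed, as in [10]. The new point is that for this model the Hilbert–Schmidt bound on the determinant has exactly the constant (6), at every phase of $\lambda$. This constant survives the decoupling because $|\Pi_\sigma|\le\Pi_\pi$ pointwise, which is the free case of Weingarten's inequality [15].

**Norms.** Let $g=z/\sqrt N$ and $\lambda=z^2$, with $|\lambda|\le\rho$. Choose $\eta>0$ so small that the even function

$$w={\rm tr}\,SS^\dagger+\eta\sum_{1\le|\alpha|\le d}{\rm tr}\,\partial^\alpha S(\partial^\alpha S)^\dagger$$

satisfies $\rho\int w=1-4\delta$ with $\delta>0$.

Divide space into unit cubes $\Delta$. The letters $X,Y,\Lambda$ denote finite unions of cubes, and $|X|$ is the number of cubes. Let $\mathcal H_\Delta$ be the Sobolev space on $\Delta$ with squared norm $\|\psi\|^2+\eta\sum_{1\le|\alpha|\le d}\|\partial^\alpha\psi\|^2$. Let $[\xi]_\Delta$ be the dual norm, and put $[\xi]_X^2=\sum_{\Delta\subset X}[\xi]_\Delta^2$. Then

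$$\Big|\int_\Delta\xi^1\Big|\le[\xi]_\Delta\le\|\xi\|_{L^2(\Delta)} .$$

The embedding $\mathcal H_\Delta\subset L^2(\Delta)$ is Hilbert–Schmidt. So the quadratic form $[\xi]_X^2$ has trace at most $C|X|$ and is almost surely finite for white noise.

Let $A_{\Delta\Delta'}:\mathcal H_{\Delta'}\to\mathcal H_\Delta$ have the kernel $S(x-y)\hat\xi(y)$. Its Hilbert–Schmidt norm satisfies, for every $p$,

$$\|A_{\Delta\Delta'}\|_2^2\le\int_\Delta\! dx\int_{\Delta'}\!dy\;w(x-y)|\xi(y)|^2,\qquad \|A_{\Delta\Delta'}\|_2\le\frac{C_p\,[\xi]_{\Delta'}}{(1+{\rm dist}(\Delta,\Delta'))^p}.\tag{13}$$

Indeed, $\|A_{\Delta\Delta'}\|_2^2$ is the weighted sum over $\alpha$, integrated over $x$, of the squared norms of the functionals $\psi\mapsto\partial^\alpha(A\psi)(x)$. Bounding these by their norms on $L^2$ and using $\hat\xi\hat\xi^\dagger=|\xi|^2$ gives the first inequality, for $\xi\in L^2$. Pairing $\xi$ with $\partial^\alpha S(x-\cdot)\Gamma^i\psi\in\mathcal H_{\Delta'}$ gives the second.

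Let $A_X$ be the operator with these blocks on $\bigoplus_{\Delta\subset X}\mathcal H_\Delta$. For $\xi$ restricted to $X$ we have ${\rm Tr}A_X^2=-(\xi,\Pi\xi)$. Define

$$q_X(\xi)=|\lambda|\,\|A_X\|_2^2+{\rm Re}\,(\lambda\,{\rm Tr}A_X^2),\qquad 0\le q_X\le C[\xi]_X^2 .$$

**The integral.** For a Hilbert–Schmidt operator $B$ with eigenvalues $\beta_k$, put $\det_3(1+B)=\prod(1+\beta_k)e^{-\beta_k+\beta_k^2/2}$. There is an orthonormal system with $\beta_k=\langle e_k,Be_k\rangle$, and $\sum\beta_k^2={\rm Tr}B^2$ [16]. From $\ln|1+\beta|\le{\rm Re}\,\beta+|\beta|^2/2$, and from the Taylor series for $|\beta|\le1/2$, we get

$$\ln|{\det}_3(1+B)|\le\tfrac12\|B\|_2^2+\tfrac12{\rm Re\,Tr}B^2,\qquad \ln|{\det}_3(1+B)|\le\sum_k\min(|\beta_k|^2,2|\beta_k|^3).\tag{14}$$

The first of these is Carleman's inequality. If $B=B'+B''$, we split each $\beta_k$ accordingly and bound it by twice its larger part. This gives

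$$\ln|{\det}_3(1+B'+B'')|\le16\|B'\|\,\|B'\|_2^2+4\|B''\|_2^2 .\tag{15}$$

Let $D=(1-\lambda\Pi)^{-1}$, and let $D_X$ be its compression to $L^2(X)$. The kernel of $D-1$ is a Schwartz function, uniformly in $\lambda$. So the trace norms of its blocks decrease faster than any power of the distance. We study

$$Z_\Lambda(z,j)=\int F\,d\mu_{D_\Lambda},\qquad F={\det}_3(1+gA_\Lambda)^N\,e^{\,j\int_\Lambda\xi^1}.$$

Here, for a complex symmetric $T$ with $T-1$ of trace class and ${\rm Re}\,T^{-1}$ strictly positive,

$$d\mu_T=(\det T)^{-1/2}\,e^{(\xi,(1-T^{-1})\xi)/2}\,d\mathbb E$$

is the normalized complex Gaussian measure. Its Fourier transform is $e^{-(h,Th)/2}$. Thus its marginals are given by the compressions of $T$, and it factorizes when $T$ is block diagonal.

**Decoupling parameters.** A *link* $l$ is a pair of distinct cubes, and $|l|$ is the distance between their centres. We introduce three kinds of parameters:

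1. $t_\Delta$ multiplies $\xi|_\Delta$ in $F$;
2. $s_l$ multiplies the two blocks of $A$ belonging to $l$;
3. $u_l$ multiplies the two blocks of $D$ belonging to $l$, for $|l|>\ell$ only.

Complex values of $s_l$ and $u_l$ are *admissible* if they lie within $R_l=\kappa|l|^{d+1}$ of the interval $[0,1]$. The constants $\kappa\le1$ and $\ell$ are fixed next.

Apply the first bound in (14) to $gA_Y(s)$, with $Y\subset X$. Its right side is a sum over the cubes and links of $Y$. Each term is non-negative, because $|{\rm Tr}B^2|\le\|B\|_2^2$. For real $s_l$, the term of $l$ is proportional to $s_l^2$. After multiplication by $N$, the sum is therefore at most $q_X/2$ when all $s_l\in[0,1]$. Admissible displacements add at most

$$\rho\sum_{l=\{\Delta,\Delta'\}}(2R_l+R_l^2)\big(\|A_{\Delta\Delta'}\|_2^2+\|A_{\Delta'\Delta}\|_2^2\big)\le C\kappa[\xi]_X^2,$$

by (13). We fix $\kappa$ so small that

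$$|{\det}_3(1+gA_Y(s))|^N\le\exp\big(\tfrac12q_X+\tfrac\delta4[\xi]_X^2\big).\tag{16}$$

**Lemma 1.** *If $\ell$ is large enough, then for all $X$ and all admissible $u$ the measure $\mu_{D_X(u)}$ exists, and*

$$\int e^{\,q_X/2+\delta[\xi]_X^2}\;|d\mu_{D_X(u)}|\le C^{|X|}.$$

*Proof.* We have ${\rm Re}(1-\lambda\Pi)\ge4\delta$ and $\|1-\lambda\Pi\|\le2$. Hence ${\rm Re}\,D\ge\delta$ and $\|D_X^{-1}\|\le1/\delta$.

For real $\xi\in L^2(X)$ put $\zeta=DD_X^{-1}\xi$. Then $\zeta=\xi$ on $X$, and $(1-\lambda\Pi)\zeta$ is supported in $X$. So $(\xi,D_X^{-1}\xi)=\langle\zeta,(1-\lambda\Pi)\zeta\rangle$, with the Hermitian product on the right. Keep the part of $\Pi$ on $X\times X$ exactly. Elsewhere use $|\Pi_{\sigma,\pi}|\le w$ and $2|\zeta(x)||\zeta(y)|\le|\zeta(x)|^2+|\zeta(y)|^2$. With (13), this gives

$$\begin{aligned}{\rm Re}(\xi,D_X^{-1}\xi)&\ge\Big(1-|\lambda|\int w\Big)\|\zeta\|^2+|\lambda|\iint_{X\times X}w(x-y)|\xi(y)|^2-{\rm Re}\,\lambda\,(\xi,\Pi\xi)\\&\ge4\delta\|\xi\|^2+q_X(\xi).\end{aligned}$$

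By Schur's test, $\|D_X(u)-D_X\|\to0$ as $\ell\to\infty$, uniformly in $X$, $u$ and $\lambda$. Fix $\ell$ so that $\|D_X(u)^{-1}-D_X^{-1}\|\le\delta$. Then ${\rm Re}\,D_X(u)^{-1}\ge3\delta$, and the form

$$B=1-{\rm Re}\,D_X(u)^{-1}+q_X+2\delta[\,\cdot\,]_X^2$$

satisfies $B\le1-\delta$. Both $1-D_X(u)^{-1}$ and $B$ have trace norm at most $C|X|$. Hence $|\det D_X(u)|^{-1}\le e^{C|X|}$, and

$$\mathbb E\,e^{(\xi,B\xi)/2}=\det(1-B)^{-1/2}\le e^{\|B\|_1/(2\delta)}\le C^{|X|}.\qquad∎$$

For a parameter $y$, let $\nabla_y\Phi=\Phi|_{y=1}-\Phi|_{y=0}$. If $\Phi$ is holomorphic within distance $R$ of $[0,1]$, Cauchy's formula gives $|\nabla_y\Phi|\le R^{-1}\sup|\Phi|$. We write $\nabla^X_t$ and $\nabla^E_s$ for the products of these differences over the cubes of $X$ and over a set $E$ of links. Parameters in which no difference is taken are set to zero.

**Lemma 2.** *For every $\epsilon>0$ there are $N_0$ and $j_0>0$ such that, for $N\ge N_0$, $|j|\le j_0$, every $X$ and every set $E$ of links in $X$,*

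$$|\nabla_t^X\nabla_s^EF|\le\epsilon^{|X|}\;e^{\,q_X/2+\delta[\xi]_X^2}\prod_{l\in E}R_l^{-1}.$$

*Proof.* By Cauchy's formula it suffices to bound $\nabla_t^XF$ for admissible $s$. Choose $M$ with $2e^{1-\delta M/2}\le\epsilon$, and let $j_0\le\delta/2$.

Suppose first that $[\xi]_X^2>M|X|$. The difference consists of $2^{|X|}$ terms, one for each set $Y\subset X$ on which $t=1$. In each term the determinant obeys (16), and the source factor is at most $\exp(|X|+\delta[\xi]_X^2/4)$. The unused factor $e^{-\delta[\xi]_X^2/2}\le e^{-\delta M|X|/2}$ gives the claim.

Suppose now that $[\xi]_X^2\le M|X|$. At least half of the cubes have $[\xi]_\Delta^2\le2M$. For these cubes let $t_\Delta$ range within distance $\tau\ge1$ of $[0,1]$. For the others keep $t_\Delta\in\{0,1\}$. The operator $A$ is linear in $\xi$, so it splits as $A'+A''$ according to these two classes of cubes. By (13) and Schur's test,

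$$\|A'\|\le C\tau\sqrt M,\qquad\|A'\|_2^2\le C\tau^2M|X|,\qquad\|A''\|_2^2\le CM|X| .$$

Then (15) gives

$$\ln|F|\le C\big(M+\tau^3M^{3/2}N^{-1/2}+j_0\tau\sqrt M\big)|X|,$$

with $C$ independent of $M$ and $\tau$. For large $N_0$ and small $j_0$ this is at most $(CM+1)|X|$. Cauchy's formula in the first class of cubes yields

$$|\nabla^X_tF|\le\big(2e^{CM+1}\tau^{-1/2}\big)^{|X|}.$$

We choose $\tau$ to make the bracket at most $\epsilon$, and only then choose $N_0$ and $j_0$. Since $q_X\ge0$, the claim follows. ∎

**Cluster expansion.** For each parameter, write the value at $1$ as the value at $0$ plus the difference. Then

$$Z_\Lambda=\sum_{X,E,H}K(X,E,H),\qquad K=\nabla_t^X\nabla_s^E\nabla_u^H\int F\,d\mu_{D_\Lambda(u)} .$$

If $t_\Delta=0$, the integral does not depend on the links containing $\Delta$. So only sets $E,H$ of links in $X$ contribute, and $D_\Lambda$ may be replaced by $D_X$. The two lemmas and Cauchy's formula in $u$ give

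$$|K(X,E,H)|\le(C\epsilon)^{|X|}\prod_{l\in E}R_l^{-1}\prod_{l\in H}R_l^{-1},\tag{17}$$

with $C$ independent of $\epsilon$.

Join two cubes of $X$ if their link belongs to $E\cup H$ or has length at most $\ell$. Both $A(s)$ and $D(u)$ are block diagonal over the resulting components, so $K$ factorizes. Thus $Z_\Lambda$ is the partition function of a gas of connected triples, or *polymers*. Two polymers are compatible when all centres of the first are farther than $\ell$ from all centres of the second.

To sum (17) over the polymers with $k$ cubes that contain a given cube $\Delta$, select a spanning tree in each. A tree link has weight at most $\omega_l=2R_l^{-1}+1_{|l|\le\ell}$, and $\omega=\sum_{l\ni\Delta}\omega_l$ is finite. The remaining links contribute at most $\prod_{l\subset X}(1+R_l^{-1})^2\le C^k$. There are at most $4^{k-1}$ plane rooted trees with $k$ vertices, so the trees contribute at most $(4\omega)^{k-1}$. Hence

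$$\sum_{\text{polymers}\,\ni\,\Delta}|K|\,e^{|X|}\le\sum_{k\ge1}(C\epsilon)^k .$$

We now apply the theorem of Kotecký and Preiss [17]. Its hypothesis is that, for every polymer with support $X$, the sum of $|K'|e^{|X'|}$ over the polymers incompatible with it is at most $|X|$. Its conclusion is that $Z_\Lambda\ne0$ and $\ln Z_\Lambda$ is a sum over clusters, where the clusters incompatible with a given polymer have total absolute weight at most $|X|$.

The hypothesis holds for small $\epsilon$. Applying the conclusion to the polymers made of one cube, we obtain

$$\big|\,|\Lambda|^{-1}\ln Z_\Lambda(z,j)\big|\le1\qquad\text{for } |z|^2<\rho,\ |j|<j_0,\ N\ge N_0 .\tag{18}$$

**Legendre transformation.** Our integrands are holomorphic in $(z,j)$ and have locally bounded $L^1$ norms. So the function in (18) is holomorphic, and its Taylor coefficients may be computed under the integral. They are the connected diagrams with sources, other than the rings. Each coefficient has a limit as $\Lambda$ runs through growing boxes. By Vitali's theorem there is a holomorphic limit $W_N(z,j)$, with $|W_N|\le1$.

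A fermion loop with $k\ge3$ legs carries the factor $N^{1-k/2}$. By Vitali's theorem again,

$$W_N(z,j)\to\frac{j^2}{2(1-\lambda\tilde\Pi_\sigma(0))}\qquad(N\to\infty)$$

locally uniformly. Let $\rho'<\rho$. By Rouché's theorem, for large $N$ and $|z|^2\le\rho'$ the function $\partial_jW_N$ has exactly one zero $j(z)$ in $|j|<j_0/2$. This zero is simple and hence holomorphic in $z$, and $j(0)=0$.

At this source the mean of $\xi^1$ vanishes, while the mean of the pseudoscalar component vanishes by parity. The Legendre transformation therefore leaves exactly the 1PI vacuum diagrams:

$$W_N(z,j(z))=\sum_n\big(v_n(N)-v_n(\infty)\big)z^{2n}.$$

Apply Cauchy's inequality and rename $\rho'$ as $\rho$. For every $\rho<\lambda_c$ there is then an $N_0$ with

$$|v_n(N)-v_n(\infty)|\le\rho^{-n}\qquad(n\ge1,\ N\ge N_0).\tag{19}$$

**The factor $1/N$.** Here we borrow the polynomial argument used for random matrices in [18]. Write $v_n(N)-v_n(\infty)=P(1/N)$, where $\deg P<n$ and $P(0)=0$. Put $N_1=2n^2N_0$, and let $\|P\|$ be the maximum of $|P|$ on $[0,1/N_1]$. Markov's inequality gives $\|P'\|\le2n^2N_1\|P\|$.

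Every point of this interval lies within $1/(2N_1^2)$ of some $1/N$ with $N\ge N_1$. Hence (19) gives $\|P\|\le\rho^{-n}+\|P\|/2$, and so

$$|P(1/N)|\le8N_0\,n^4\rho^{-n}/N\qquad(N\ge N_1).$$

For $N_0\le N<N_1$ the same bound follows directly from (19). Starting from a slightly larger $\rho$ absorbs the factor $n^4$. This proves (12), and summing the rings (5) gives the formula for $V$.

**Optimality.** The functions $\tilde\Pi_\sigma$ and $\tilde\Pi_\pi$ are real, and their largest absolute value is $1/\lambda_c$. So (5) gives $v_n(\infty)=\lambda_c^{-n}e^{o(n)}$ for even $n$. Given $p>0$, choose $\rho<\lambda_c$ with $p\ln(\lambda_c/\rho)<1$, and take even $n=p\ln N+O(1)$. By (12), $v_n(N)/v_n(\infty)\to1$. Therefore

$$|v_n(N)\lambda^n|=N^{\,p\ln(|\lambda|/\lambda_c)+o(1)}.$$

Since $p$ is arbitrary, the last assertion of Theorem 3 follows. ∎

## 6 Conclusion

The NJL potential is now explicit through four loops for every $N$. A diagram vanishes for all cut-offs on its lines exactly when it has a separating vertex. For a generic common cut-off every order beyond the second is non-zero, so the series does not terminate.

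For large $N$ the series can nevertheless be summed. With the cut-off (2b) it converges at every field beyond the 1-loop minimum, and all diagrams other than the rings add up to $O(1/N)$. At a non-zero field inside the minimum, its terms exceed every power of $N$.

Three limitations remain. The cut-off is held fixed, and we have not estimated $N_0$, so Theorem 3 makes no claim for $N=1$. The disc is optimal for bounds uniform in $N$, but we have not bounded the radius of convergence from above at a fixed $N$. Finally, the individual diagrams that vanish only when all lines carry the same cut-off have not been classified.
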